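# The spectrum of the ring of integer-valued polynomials on an algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a module-finite torsion-free algebra over a domain $D$, and $M$ a finitely generated maximal ideal of finite index in $D$, of any height. We classify, without repetition, the primes of the ring of integer-valued polynomials on $A$ that lie over $M$, and we determine their residue fields and the primes they contain. The maximal ideals given by evaluation correspond to classes of eigenvalues of elements of the completion of $A$. All but finitely many of these classes are single Galois orbits. As a consequence we obtain the spectrum, as an ordered set, for every Noetherian domain $D$. For matrix algebras over Dedekind domains we list the classes explicitly.

## 1. Introduction

Let $A$ be an algebra over a domain $D$, torsion-free and finitely generated as a $D$-module, and let $K$ be the quotient field of $D$. Our subject is the prime spectrum of
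$$\mathrm{Int}^n_D(A)=\{f\in K[x_1,\dots,x_n]\mid f(A^n)\subseteq A\},$$
written $\mathrm{Int}_D(A)$ when $n=1$. The difficulty lies with the primes over a maximal ideal $M$ of finite index in $D$.

The case $A=D$ is classical; see [2, Chapter V]. For one-dimensional local Noetherian $D$, Chabert [3] showed that every prime over $M$ comes from evaluation at a point of the completion. Different points may give the same prime. The unibranched case is described by Cahen [1]. If $D$ is not unibranched, there are only finitely many primes over $M$, by a theorem of Gilmer, Heinzer and Lantz [8].

For general $A$, Frisch [5, Theorem 4.6] treated finitely generated $M$ of height one. She proved that the primes over $M$ have finite index and are the ideals $\{f\mid f(a)\in P\}$. Here $a$ is a point of the $M$-adic completion $\hat A^n$, and $P$ is a maximal ideal, lying over $M$, of the ring of all values $f(a)$. This description depends on those rings of values, and it does not say when two of the ideals coincide.

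Later work has concentrated on integrally closed rings. Extending a result of Loper and Werner [10], Peruginelli and Werner [14] described the integral closure of $\mathrm{Int}_D(A)$ by means of eigenvalues, for integrally closed $D$ with finite residue rings. In [15] they decided when $\mathrm{Int}_D(A)$ is Prüfer. Maximal ideals attached to algebraic $p$-adic integers appear, for integrally closed rings of polynomials, in [13].

We will remove the restriction on the height of $M$ and replace Frisch's description by a bijection. Two eigenvalues of a point $a\in\hat A^n$ are called *linked* if no spectral idempotent of $a$ that separates them belongs to $\hat A$. This notion makes no reference to integer-valued polynomials. Every eigenvalue defines a maximal ideal of $\mathrm{Int}^n_D(A)$, and we will show that two eigenvalues define the same ideal exactly when a finite chain of links joins them.

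The main step is a finiteness theorem (Theorem 4.5): apart from Galois conjugation, all identifications take place at finitely many maximal ideals. No semisimplicity or separability is assumed. The full classification, with residue fields and inclusions, is Theorem 5.4.

**1.1 Example.** The primes of $\mathrm{Int}_{\mathbb Z}(M_2(\mathbb Z))$ over $p$ are the $p$ ideals $\{f\mid f(i)\equiv0 \bmod p\}$, $0\le i<p$, together with one ideal for each monic irreducible quadratic in $\mathbb Z_p[x]$. All of these are distinct (Theorem 6.1).

**1.2 Notation and conventions.** We keep the standing assumptions of [5]. The domain $D$ is not a field, $A$ is as above, and $K\cap A=D$ inside $K\otimes_DA$. We allow any $n\ge1$ for commutative $A$, and take $n=1$ otherwise. We write
$$x=(x_1,\dots,x_n),\qquad R=\mathrm{Int}^n_D(A).$$
We fix a finitely generated maximal ideal $M$ of finite index in $D$, and let $p$ be the characteristic of $D/M$. For a prime $P$ of $D$, a subscript $P$ denotes localization at $D\setminus P$.

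**1.3 Fact** [5, Lemma 5.1]. *If $P$ is a prime of infinite index in $D$, then $R\subseteq D_P[x]$. Hence $R_P=D_P[x]$.*

## 2. Completions and eigenvalues

When $M$ has height greater than one, the role of $K$ is taken by an ideal transform. Such transforms were used for $A=D$ in [8].

**2.1 Notation.** Put
$$T=\{z\in K\mid M^mz\subseteq D_M\text{ for some }m\}.$$
If $M$ has height one, then $T=K$. The subgroups $M^mD_M$ and $M^mA_M$ are bases of neighborhoods of $0$ for ring topologies on $T$ and on $TA\subseteq K\otimes_DA$. Let $S$ and $B$ be the separated completions of $T$ and $TA$.

The $M$-adic completions $\hat D$ and $\hat A$ are open subrings of $S$ and $B$, with preimages $D_M$ in $T$ and $A_M$ in $TA$. As $M$ is finitely generated, $\hat D$ is a complete Noetherian local ring with maximal ideal $M\hat D$, and $\hat A$ is a finite $\hat D$-module. Both are compact and carry the $M$-adic topology. Every element of $S$, respectively $B$, is multiplied into $\hat D$, respectively $\hat A$, by a power of $M$. Finally, $B=S\hat A$ is a finite $S$-algebra.

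**2.2 Lemma.** $R_M=\{f\in T[x]\mid f(\hat A^n)\subseteq\hat A\}$.

*Proof.* Let $z$ be a coefficient of $f\in R$. By Fact 1.3, the conductor $(D_M:z)$ lies in no non-maximal prime of $D_M$. It therefore contains a power of $M$, so $f\in T[x]$. Since the image of $A$ is dense in $\hat A$, we have $f(\hat A^n)\subseteq\hat A$.

Conversely, let $f$ belong to the right-hand side. Then $f(A^n)\subseteq A_M$. Choose $m$ and $t\in D\setminus M$ with $tM^mf\subseteq D[x]$. For $a\in A^n$, the ideal $\{d\in D\mid dtf(a)\in A\}$ contains $M^m$ and an element outside $M$, so it is $D$. Thus $tf\in R$. ∎

**2.3 Lemma.** *The ring $S$ is a finite product of local rings $S_j$. Let $F_j$ be the residue field of $S_j$. For each $j$, one of the following holds:*

(a) *$F_j$ is finite and $S_j$ is integral over $\hat D$;*

(b) *$S_j=\hat D_{\mathfrak p}$ for a minimal prime $\mathfrak p$ with $\dim\hat D/\mathfrak p=1$. Then $S_j$ is Artinian, and $F_j$ is a local field whose valuation ring is the normalization of $\hat D/\mathfrak p$.*

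*Proof.* We first show that $z\in S$ is nilpotent if $M^iz=0$. Choose $z'\in T$ congruent to $z$ modulo $M\hat D$. Then $z'M^iD_M\subseteq M^{i+1}D_M$. By the determinant trick, $z'$ is a root of a monic polynomial whose other coefficients lie in $MD_M$. So some power $z^m$ lies in $M\hat D[z]$, and $z^{mi+1}=0$.

In particular, no power of $M$ kills $1$, so no minimal prime $\mathfrak p$ of $\hat D$ contains $M$. For $t\in M$ we have $S[1/t]=\hat D[1/t]$. Hence $S$ maps to the quotient field of $\hat D/\mathfrak p$; call the kernel $\mathfrak p^*$. An element of all the $\mathfrak p^*$ is nilpotent in each $S[1/t]$, so one of its powers is killed by a power of $M$. By the first paragraph, $\bigcap\mathfrak p^*$ is a nil ideal.

The normalization $V$ of the complete local domain $\hat D/\mathfrak p$ is local and finite over $\hat D$ [11, §32]. If $\dim V\ge2$, then $S/\mathfrak p^*$ lies in the localization of $V$ at every height one prime, and hence in $V$. If $\dim V=1$, then $V$ is a complete discrete valuation ring with finite residue field. In that case either $S/\mathfrak p^*\subseteq V$, or the integral extension $V\cdot(S/\mathfrak p^*)$ of $S/\mathfrak p^*$ is a field. So $S/\mathfrak p^*$ is always either a local ring finite over $\hat D$, or the quotient field of a one-dimensional $V$.

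Thus each $\mathfrak p^*$ lies in a unique maximal ideal. Grouping the $\mathfrak p^*$ accordingly and lifting idempotents, we decompose $S$ into finitely many local rings. A factor whose maximal ideal comes from some $\mathfrak p^*$ equals $S_{\mathfrak p^*}=\hat D_{\mathfrak p}$ and is of type (b). Any other factor is finite over $\hat D$ modulo its nilradical, and is of type (a). ∎

In case (b), choose $\pi\in M\setminus\mathfrak p$. On the image of $\hat D$ in $S_j$ the $M$-adic and $\pi$-adic topologies agree, and inverting $\pi$ gives $S_j$. A *lattice* in a finite $S_j$-module is a finite $\hat D$-submodule that spans it. The multiples $\pi^mL$ of a lattice $L$ define a topology independent of $L$. Just as over a local field, linear maps are continuous, surjections are open, and submodules are closed and carry the induced topology. On $B_j=S_jB$ this is the topology induced from $B$.

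Fix algebraic closures $\bar F_j$. They carry their natural absolute values, taken to be trivial in case (a). The residue class of an element of absolute value at most $1$ is denoted by a bar. Polynomials in $S[x]$ or $T[x]$ can be evaluated on the disjoint union of the spaces $\bar F_j^{\,n}$. Two points are *conjugate* if they lie in the same $\bar F_j^{\,n}$ and an $F_j$-automorphism takes one to the other. Equivalently, they define the same maximal ideal of $S[x]$. A set is *invariant* if it is closed under conjugacy.

**2.4 Definition.** An *eigenvalue* of $a\in\hat A^n$ is a point $\alpha$ of some $\bar F_j^{\,n}$ such that
$$f(a)=0\ \Longrightarrow\ f(\alpha)=0\qquad(f\in S[x]).$$
Let $\mathrm{sp}(a)$ be the set of eigenvalues of $a$, and put
$$\Sigma=\bigcup_{a\in\hat A^n}\mathrm{sp}(a),\qquad \Sigma_j=\Sigma\cap\bar F_j^{\,n}.$$
For $c=f(a)\in S[a]$ and $\alpha\in\mathrm{sp}(a)$, we write $c(\alpha)=f(\alpha)$. For $\alpha\in\Sigma_j$, we denote by $k(\alpha)$ the finite residue field of the valued field $F_j(\alpha)$.

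The ring $S[a]$ is commutative and finite over $S$. So $\mathrm{sp}(a)$ is finite, and its conjugacy classes correspond to the maximal ideals of $S[a]$.

Suppose that $A$ is generated by $N$ elements as a $D$-module. By the determinant trick, the coordinates of an eigenvalue are integral over $\hat D$ and have degree at most $N$ over $F_j$. We can therefore fix a power $q$ of $p$ such that $t^q=t$ in every $k(\alpha)$. The determinant trick also gives a constant $0<\theta<1$ with
$$|c(\alpha)|\le\theta^m\qquad\text{for all }c\in S[a]\cap M^m\hat A,\ \alpha\in\mathrm{sp}(a).\tag{1}$$
We give each $\Sigma_j$ the maximum metric, and put different $\Sigma_j$ at distance $1$.

**2.5 Lemma.** *If $a_i\to a$ in $\hat A^n$ and $\alpha_i\in\mathrm{sp}(a_i)$, then a subsequence of $(\alpha_i)$ converges to an eigenvalue of $a$. In particular, $\Sigma$ is compact.*

*Proof.* We may assume that all $\alpha_i$ lie in one $\Sigma_j$. If $f(a)=0$, then $f(a_i)\to0$, so $f(\alpha_i)\to0$ by (1). Apply this to monic polynomials in one variable that annihilate the coordinates of $a$. Each coordinate of $\alpha_i$ then approaches a finite set, so a subsequence converges. Its limit is a zero of every $f$ with $f(a)=0$. ∎

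**2.6 Lemma.** *Let $a\in\hat A^n$.*

(i) *An element $c\in S[a]$ is integral over $\hat D$ if and only if $|c(\alpha)|\le1$ for all $\alpha\in\mathrm{sp}(a)$.*

(ii) *If $H\subseteq S[a]$ is an integral $\hat D$-algebra, its maximal ideals are the kernels of the maps $c\mapsto\bar c(\alpha)$, $\alpha\in\mathrm{sp}(a)$.*

(iii) *For integral $c\in S[a]$, the limit $\omega(c)=\lim_m c^{q^m}$ exists and lies in $\hat D[c]$. It has the same residues $\bar c(\alpha)$ as $c$, and it depends only on these residues.*

*Proof.* In case (a), the factor $S_j[a]$ is integral over $\hat D$. In case (b), it is Artinian, and modulo its nilradical it is a product of fields $F_j(\alpha)$. The integral closure of $\hat D$ in it is the preimage of the product of their valuation rings. This proves (i), and it proves (ii) when $H$ is the whole integral closure. The general case of (ii) follows by lying over.

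For (iii), let $c,c'$ be integral with the same residues. Let $\mathfrak r$ be the Jacobson radical of the finite $\hat D$-algebra $H=\hat D[c,c']$. Then $H$ is $\mathfrak r$-adically complete, and $H\to B$ is continuous. By (ii), $c^q\equiv c\equiv c'\bmod\mathfrak r$. Since $p\in\mathfrak r$, a congruence $u\equiv v\bmod\mathfrak r^i$ with $i\ge1$ implies $u^q\equiv v^q\bmod\mathfrak r^{i+1}$. All the assertions follow. ∎

## 3. Links and approximation

For $a\in\hat A^n$ put
$$H_a=S[a]\cap\hat A.$$
This is a commutative finite $\hat D$-algebra, hence a product of local rings.

**3.1 Definition.** Two eigenvalues $\alpha,\beta$ of $a$ are *linked by $a$* if $e(\alpha)=1$ implies $e(\beta)=1$ for every idempotent $e\in H_a$. Equivalently, the maps $H_a\to k(\alpha)$ and $H_a\to k(\beta)$ have the same kernel.

A *class* is an equivalence class of the equivalence relation on $\Sigma$ generated by all links. Conjugate eigenvalues are linked, so classes are invariant. A class is *exceptional* if it contains two non-conjugate points.

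**3.2 Definition.** Let $\varphi$ be a function on $\Sigma$ with $\varphi(\alpha)\in k(\alpha)$ for all $\alpha$. It is *admissible at $a$* if some $c\in H_a$ satisfies $\bar c=\varphi$ on $\mathrm{sp}(a)$. In that case we put
$$\varphi[a]=\omega(c)\in H_a,$$
which is independent of $c$ by Lemma 2.6. We call $\varphi$ *admissible* if it is admissible at every $a\in\hat A^n$. No continuity is required.

The admissible functions form a ring, which contains the characteristic function $1_U$ of every union of classes $U$. An admissible function that vanishes at one point of a class vanishes on the whole class. Hence the admissible functions supported on a class $\Gamma$ form a finite field
$$k(\Gamma),$$
which embeds in $k(\alpha)$ for each $\alpha\in\Gamma$. If $\Gamma$ is not exceptional, $k(\Gamma)$ is the intersection of the images of the maps $H_a\to k(\alpha)$, taken over all $a$ with eigenvalue $\alpha$.

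For $f\in R_M$, Lemmas 2.2 and 2.6 show that $|f|\le1$ on $\Sigma$ and that $\bar f$ is admissible. To go in the other direction, we need a variant, for invariant sets, of the non-archimedean Stone–Weierstrass theorem of [9].

Let $\mathcal F$ be the ring of uniform limits on $\Sigma$ of polynomials in $T[x]$. It contains the functions given by $S[x]$. We will use the following consequence of the inequality $|v^p-1|\le\max(|p|,|v-1|)\,|v-1|$, valid for $|v|\le1$:
$$\text{if $v$ is continuous and $|v-1|<1$ on a compact set, then $v^{q^m}\to1$ uniformly there.}\tag{2}$$

**3.3 Lemma.** (i) *If $U\subseteq\Sigma$ is invariant and clopen, then $1_U\in\mathcal F$.*

(ii) *Let $Y\subseteq\Sigma$ be closed and invariant, and let $\varphi$ be admissible with $\varphi|_Y$ locally constant. Then there is $h\in T[x]$ with $|h|\le1$ on $\Sigma$ and $\bar h=\varphi$ on $Y$.*

*Proof.* (i) Let $g\in S_j[x]$, regarded as an element of $S[x]$ that vanishes off $\Sigma_j$. The degrees of the eigenvalues are bounded, so for a suitable power $u$ of $g$ all values of $|u|$ lie in $|F_j|$. Only finitely many of these values are at least $1$.

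If $\max|u|\ge1$, choose $\lambda\in F_j$ with $|\lambda|=\max|u|$. By (2), the functions $(u/\lambda)^{(q-1)q^m}$ converge uniformly to the characteristic function $\chi$ of $\{|u|=|\lambda|\}$. Replace $u$ by $(1-\chi)u$ and repeat. After finitely many steps we find that $\mathcal F$ contains the characteristic function of $\{|g|\ge1\}$.

Clopen sets of this form separate non-conjugate points. By compactness, $U$ is a finite union of finite intersections of such sets.

(ii) For $\alpha\in Y$, choose $h_\alpha\in S[x]$ with $\bar h_\alpha=\varphi$ at all conjugates of $\alpha$. Let $U_\alpha$ be the union of the balls of a small common radius around these conjugates. It is invariant and clopen, $|h_\alpha|\le1$ on $U_\alpha$, and $\bar h_\alpha=\varphi$ on $U_\alpha\cap Y$. Cover $Y$ by finitely many $U_\alpha$, and make them disjoint by taking differences. By (i), $\sum1_{U_\alpha}h_\alpha\in\mathcal F$. Take any $h\in T[x]$ at distance less than $1$ from this function. ∎

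**3.4 Lemma.** *Let $h\in T[x]$ with $|h|\le1$ on $\Sigma$. The set of points at which $\bar h$ is admissible is open in $\hat A^n$. If $\bar h$ is admissible, then $h^{q^m}\in R_M$ for all large $m$.*

*Proof.* Note that $h^{q^m}$ has the same residues as $h$. If $\bar h$ is admissible at $a$, then $h(a)^{q^m}\to\bar h[a]\in\hat A$ by Lemma 2.6. As $\hat A$ is open in $B$, some $h^{q^m}$ maps a neighborhood of $a$ into $\hat A$. So $\bar h$ is admissible on that neighborhood. All larger $m$ work on the same neighborhood, and the second assertion follows from compactness and Lemma 2.2. ∎

## 4. Continuity on the exceptional classes

We now show that admissible functions are automatically continuous on the union of the exceptional classes.

**4.1 Hypotheses for the next three lemmas.**

(i) $a_i\to a$ in $\hat A^n$, and $\alpha_i,\beta_i$ are non-conjugate eigenvalues linked by $a_i$.

(ii) $\alpha_i\to\alpha\in\mathrm{sp}(a)$, and $\alpha_i\ne\alpha$ for all $i$.

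(iii) All $\alpha_i$ lie in one $\Sigma_j$, and $F=F_j$ is a local field.

Let $e_i\in B_j$ be the primitive idempotent of $S[a_i]$ with $e_i(\alpha_i)=1$. Then $e_i(\beta_i)=0$. Call an index $i$ *good* if $\varphi(\alpha_i)=\varphi(\alpha)$ for every admissible $\varphi$.

**4.2 Lemma.** *If $e_i=e$ is independent of $i$, then all large $i$ are good.*

*Proof.* The idempotent $e$ commutes with every $a_i$, hence with $a$. For large $i$, the point $b_i=a+e(a_i-a)$ lies in $\hat A^n$, and
$$g(b_i)=e\,g(a_i)+(1-e)g(a)\qquad(g\in S[x]).$$
In particular, $\mathrm{sp}(b_i)\subseteq\mathrm{sp}(a_i)\cup\mathrm{sp}(a)$.

Let $\varphi$ be admissible. By the Chinese remainder theorem, some $g\in S[x]$ has residues $\varphi$ on this finite union. Apply the formula to $g^{q^m}$ and let $m\to\infty$. We obtain
$$e(\varphi[a_i]-\varphi[a])=\varphi[b_i]-\varphi[a]\in\hat A.$$

There are only finitely many possibilities for $\varphi[a]$. Write each as $h(a)$, with $h$ in a fixed finite subset of $S[x]$. For large $i$, all these $h$ satisfy
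$$e(h(a_i)-h(a))\in\hat A,\qquad |h(\alpha_i)-h(\alpha)|<1.$$
If $\varphi[a]=h(a)$, it follows that $c=e(\varphi[a_i]-h(a_i))$ lies in $H_{a_i}$. Now $c(\beta_i)=0$, and $\alpha_i$ is linked to $\beta_i$ by $a_i$. Hence $\bar c(\alpha_i)=0$, that is,
$$\varphi(\alpha_i)=\bar h(\alpha_i)=\bar h(\alpha)=\varphi(\alpha).\qquad∎$$

For non-commutative $A$ the sequence $(e_i)$ may be unbounded. We first arrange for the $a_i$ to share the separable part of $a$. Conjugating $a_i$ by a unit of $\hat A$ changes neither its eigenvalues nor its links.

**4.3 Lemma.** *Let $n=1$. After discarding finitely many terms and conjugating the $a_i$ by units of $\hat A$ tending to $1$, there is a local $S_j$-algebra $S'\subseteq B_j$, with identity element $E$, such that:*

(i) *$S'$ lies in $S[a]$ and in every $S[a_i]$;*

(ii) *evaluation at $\alpha$ on $S[a]$ and evaluation at $\alpha_i$ on $S[a_i]$ restrict to the same map $\lambda:S'\to\bar F$;*

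(iii) *$\alpha$ is purely inseparable over the field $F'=\lambda(S')$, and it is the only eigenvalue of $a$ whose evaluation map restricts to $\lambda$.*

*Proof.* We work in $B_j$. Choose a power $\nu$ of the characteristic exponent of $F$ such that $\beta^\nu$ is separable over $F$ for every $\beta\in\mathrm{sp}(a)\cap\Sigma_j$. The distinct elements $\beta^\nu$ are the roots of a monic separable polynomial over $F$. Lift it to a monic $g\in S_j[X]$, and choose $v\in S_j[X]$ with $vg'\equiv1\bmod g$. The Newton map $\mathcal N(X)=X-v(X)g(X)$ satisfies
$$g(\mathcal N(X))=g(X)^2G(X)$$
for some $G\in S_j[X]$. Since $g(a^\nu)$ is nilpotent, finitely many iterations starting from $a^\nu$ give an element $s=h(a)$, with $h\in S_j[X]$, such that $g(s)=0$ and $h(\beta)=\beta^\nu$ for all these $\beta$.

Let $L$ be the image of $\hat A$ in $B_j$. It is both a lattice and a subring. Choose $\kappa\ge0$ such that $v$ and $G$ map $s+L$ into $\pi^{-\kappa}L$. If $t\in s+L$ and $g(t)\in\pi^mL$, then
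$$\mathcal N(t)-t\in\pi^{m-\kappa}L,\qquad g(\mathcal N(t))\in\pi^{2m-\kappa}L.$$
We have $h(a_i)\to s$. So for large $i$, the iteration starting from $h(a_i)$ converges to a root $s_i$ of $g$, and $s_i\to s$. The element $s_i$ lies in the closed subalgebra $S_j[a_i]$.

By (1), $s_i(\alpha_i)-h(\alpha_i)\to0$, so $s_i(\alpha_i)\to\alpha^\nu$. As $g$ has finitely many roots in $\bar F$, we get $s_i(\alpha_i)=\alpha^\nu$ for large $i$.

Write $g(X)-g(Y)=(X-Y)\sum g_{kl}X^kY^l$, and put
$$u_i=\Big(\sum g_{kl}s_i^ks^l\Big)v(s).$$
Then $s_iu_i=u_is$ and $u_i\to g'(s)v(s)=1$ in $B_j$. Extend $u_i$ by $1$ in the other factors of $B$. For large $i$ it lies in $1+M\hat A$, so it is a unit of $\hat A$. Replacing $a_i$ by $u_i^{-1}a_iu_i$, we may assume $s_i=s$.

Let $S'$ be the local factor of $S_j[s]$ belonging to the homomorphism $s\mapsto\alpha^\nu$. Then (i) and (ii) hold, and $F'=F(\alpha^\nu)$. Assertion (iii) holds because $\beta^\nu=\alpha^\nu$ forces $\beta=\alpha$. ∎

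Let $C$ be the centralizer of $S'$ in $EBE$. It is an Artinian $S'$-algebra with identity $E$. It contains $Ea$ and $Ea_i$, and also $e_i=Ee_i$.

The next proof ends with a bound on a divided difference. For full and triangular matrix algebras, divided differences were used in [12] and [4].

**4.4 Lemma.** *In the situation of Lemma 4.3, suppose that no $e_i$ is central in $C$. Then infinitely many $i$ are good.*

*Proof.* We first construct an element of $\hat A$ that has both $\alpha_i$ and $\alpha$ as eigenvalues.

Let $\tilde C=C/\mathrm{rad}\,C$, a finite-dimensional semisimple $F'$-algebra. Write $\tilde a,\tilde a_i,\tilde e_i$ for the images of $Ea,Ea_i,e_i$. Let $\mu$ and $\mu_i$ be the minimal polynomials of $\alpha$ and $\alpha_i$ over $F'$. They are distinct, since $\alpha$ is the only root of $\mu$. By Lemma 4.3(iii), $\mu(\tilde a)$ is nilpotent. Since $e_iS[a_i]$ is local Artinian, $\mu_i(\tilde a_i)\tilde e_i$ is nilpotent as well.

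Every right ideal of $\tilde C$ is generated by an idempotent from a fixed compact set. Indeed, $\tilde C$ is a product of matrix rings over division algebras $\Delta$ of finite dimension over a local field. Every subspace of $\Delta^m$ is the image of an idempotent matrix over the valuation ring of $\Delta$.

Passing to a subsequence, we may therefore choose idempotents $\eta_i\to\eta$ with $\eta_i\tilde C=\tilde e_i\tilde C$. The elements $w_i=\eta_i\eta+(1-\eta_i)(1-\eta)$ tend to $1$ and satisfy $\eta_iw_i=w_i\eta$. For large $i$ put
$$c_i=w_i^{-1}\tilde a_iw_i,$$
so that $c_i\to\tilde a$. Left multiplication by $c_i$ preserves $\eta\tilde C$, and $\mu_i(c_i)$ acts nilpotently there. In the limit, $\tilde a$ also preserves $\eta\tilde C$. Consequently
$$\tilde a+(c_i-\tilde a)\eta$$
acts as $c_i$ on $\eta\tilde C$, and as $\tilde a$ on $\tilde C/\eta\tilde C$.

Lift the elements $(c_i-\tilde a)\eta$ to a sequence $d_i\to0$ in $C$. Fix any $i$ so large that
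$$b=a+d_i\in\hat A,\qquad |\alpha_i-\alpha|<1.$$
We will show that $i$ is good.

The element $b$ commutes with $S'$. Lift $\mu$ and $\mu_i$ to $S'[X]$. Then $(\mu_i\mu)(Eb)$ is nilpotent. So $S'[Eb]$ contains an idempotent $e$ such that $\mu_i(b)e$ and $\mu(b)(E-e)$ are nilpotent. Comparing primary components under left multiplication gives $\tilde e\tilde C=\eta\tilde C$.

Suppose that $e$ were central in $C$. Then $\tilde e_i\tilde C=w_i\tilde e\tilde C=\tilde e\tilde C$, so $\tilde e_i=\tilde e$. Commuting idempotents that agree modulo a nilpotent ideal are equal, so $e_i=e$ would be central. This is excluded. Hence one of $eC(E-e)$ and $(E-e)Ce$ is non-zero; call it $Y$. We have $YY=0$, $bY\subseteq Y$ and $Yb\subseteq Y$.

Left and right multiplication by $b$ generate a commutative Artinian $S'$-algebra $\mathcal O$ of endomorphisms of $Y$. Modulo nilpotents, $\mathcal O$ is a non-zero quotient of $F'(\alpha_i)\otimes_{F'}F'(\alpha)$. As $\alpha$ is purely inseparable over $F'$, the ring $\mathcal O$ is local with residue field $F'(\alpha_i,\alpha)$. The two multiplications map to $\alpha_i$ and $\alpha$, in some order. In particular, $\alpha_i,\alpha\in\mathrm{sp}(b)$, and the operator
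$$\delta(y)=yb-by$$
is a unit of $\mathcal O$.

Now let $\varphi$ be admissible. Write $\varphi[b]=h(b)$ with $h\in S[X]$, and define $\delta_h\in\mathcal O$ by $\delta_h(y)=yh(b)-h(b)y$. Suppose that $y\in Y$ and $\delta(y)\in\hat A$. Then
$$b'=(1+y)b(1-y)=b+\delta(y)$$
lies in $\hat A$, and it has the same eigenvalues as $b$. The element $h(b')=(1+y)h(b)(1-y)$ equals its own $q$-th power and has residues $\varphi$. By Lemma 2.6 it is $\varphi[b']$. Therefore
$$\delta_h(y)=\varphi[b']-\varphi[b]\in\hat A.$$

Thus $\delta_h\delta^{-1}$ preserves the lattice $Y\cap\hat A$, and so it is integral over $\hat D$. Its image in the residue field of $\mathcal O$ is then integral too:
$$\left|\frac{h(\alpha_i)-h(\alpha)}{\alpha_i-\alpha}\right|\le1.$$
Since $|\alpha_i-\alpha|<1$, we conclude that $\varphi(\alpha_i)=\varphi(\alpha)$. ∎

**4.5 Theorem.** *There are only finitely many exceptional classes. Every class is compact, and the restriction of an admissible function to a class is locally constant.*

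*Proof.* Let $X$ be the union of the exceptional classes, and let $\alpha_i\in X$ converge to $\alpha\in\Sigma$. We claim that for all large $i$, every admissible function takes the same value at $\alpha_i$ as at $\alpha$.

Otherwise, pass to a subsequence on which this fails for every $i$. Then $\alpha_i\neq\alpha$. We may assume that all $\alpha_i$ lie in the same $\Sigma_j$ as $\alpha$, and this $\Sigma_j$ is not discrete. So $F_j$ is a local field.

As the class of $\alpha_i$ is exceptional, some conjugate of $\alpha_i$ is linked by some $a_i$ to a non-conjugate point $\beta_i$. Then $a_i$ also links $\alpha_i$ to $\beta_i$. By compactness and Lemma 2.5, we may assume the hypotheses 4.1, with no good index.

If $A$ is commutative, then $B_j$ has only finitely many idempotents, and Lemma 4.2 applies to a subsequence. Otherwise $n=1$, and we apply Lemma 4.3. The ring $C$ has only finitely many central idempotents, so either Lemma 4.2 or Lemma 4.4 applies to a subsequence. In each case there is a good index. This contradiction proves the claim.

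Apply the claim to the characteristic function of the class of $\alpha$. It shows that $\alpha_i$ lies in this class for large $i$. So $X$ is closed, and every exceptional class is open in $X$. By compactness there are finitely many exceptional classes, and each is closed. The claim also shows that admissible functions are locally constant on $X$. The remaining classes are finite sets. ∎

## 5. Primes lying over a maximal ideal of finite index and arbitrary height

For $\alpha\in\Sigma$ and a class $\Gamma$, put
$$P_\alpha=\{f\in T[x]\mid f(\alpha)=0\},\qquad M_\Gamma=\{f\in R\mid |f|<1\text{ on }\Gamma\}.$$
Since $\bar f$ is admissible, it is enough to test $|f|<1$ at a single point of $\Gamma$. So $M_\Gamma$ is a maximal ideal of finite index lying over $M$.

Let $\Sigma_{\rm fin}$ be the union of those $\Sigma_j$ for which $F_j$ is finite. It is a finite set, and it is empty if $M$ has height one. Also put
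$$J=\{f\in R_M\mid |f|<1\text{ on }\Sigma\}.$$

The set of points at distance less than $\varepsilon$ from a class $\Gamma$ is clopen and invariant. By Theorem 4.5, for small $\varepsilon$ it meets no exceptional class other than $\Gamma$. Hence:
$$\text{the clopen unions of classes containing $\Gamma$ form a basis of neighborhoods of $\Gamma$.}\tag{3}$$

**5.1 Lemma.** (i) *For every clopen union of classes $U$, there is $f\in R_M$ with $\bar f=1_U$.*

(ii) *The homomorphism $R_M\to k(\Gamma)$, $f\mapsto1_\Gamma\bar f$, is onto.*

*Proof.* Assertion (i) follows from Lemmas 3.3(i) and 3.4.

For (ii), let $\varphi\in k(\Gamma)$. By Theorem 4.5 and Lemma 3.3(ii), there is $h\in T[x]$ with $|h|\le1$ on $\Sigma$ and $\bar h=\varphi$ on $\Gamma$. For each invariant clopen $U$, Lemma 3.3(i) shows that $1_U\bar h$ is the residue function of a polynomial in $T[x]$ bounded by $1$.

Given $a\in\hat A^n$, use (3) to choose a clopen union of classes $U_a\supseteq\Gamma$ with $U_a\cap\mathrm{sp}(a)=\Gamma\cap\mathrm{sp}(a)$. Then $1_{U_a}\bar h$ agrees with $\varphi$ on $\mathrm{sp}(a)$, so it is admissible at $a$. By Lemma 3.4, it is admissible on a neighborhood of $a$.

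Finitely many of these neighborhoods cover $\hat A^n$. Let $U$ be the intersection of the corresponding sets $U_a$. Since $1_U$ is admissible and $1_U\bar h=1_U\cdot1_{U_a}\bar h$, the function $1_U\bar h$ is admissible everywhere. By Lemma 3.4, it equals $\bar f$ for some $f\in R_M$. ∎

**5.2 Lemma.** (i) *The primes of $R_M$ containing $J$ are the ideals $M_\Gamma R_M$.*

(ii) *The primes of $T[x]$ containing $J$ are the maximal ideals $P_\alpha$ with $\alpha\in\Sigma_{\rm fin}$.*

(iii) *For non-zero $u\in J$, we have $R_M[1/u]=T[x][1/u]$.*

*Proof.* (i) We use the compactness argument of [5, Lemma 4.4]. Suppose that a prime $Q$ of $R_M$ contains none of the maximal ideals $M_\Gamma R_M$. For each $\alpha\in\Sigma$, choose $f_\alpha\in R_M\setminus Q$ with $|f_\alpha(\alpha)|<1$. Finitely many of the open sets $\{|f_\alpha|<1\}$ cover $\Sigma$. The product of the corresponding $f_\alpha$ lies in $J\setminus Q$.

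(ii) For $\alpha\in\Sigma_{\rm fin}$ the absolute value is trivial, so $J\subseteq P_\alpha$. The quotient $T[x]/P_\alpha$ is a finite field.

Conversely, let $Q\supseteq J$ be a prime of $T[x]$. Then $Q\supseteq M$. Since $T/MT=S/MS$, the prime $Q$ is the preimage of a prime $Q'$ of $S[x]$ containing $M$. By Lemma 2.3, $Q'$ lies over the maximal ideal of some $S_j$ with $F_j$ finite.

Suppose that $Q'$ is none of the finitely many maximal ideals defined by the points of $\Sigma_j$. Then some polynomial in $S_j[x]\setminus Q'$ vanishes on $\Sigma_j$, and hence on $\Sigma$. Changing its coefficients modulo $M\hat D$, we obtain $h\in T[x]\setminus Q$ with $|h|<1$ on $\Sigma$. By Lemma 3.4, a power of $h$ lies in $J$, a contradiction.

(iii) By Lemma 2.6, $u(a)^{q^m}\to0$ for every $a\in\hat A^n$. By compactness, some power $u^l$ maps $\hat A^n$ into $M\hat A$. Given $g\in T[x]$, choose $m$ with $M^mg\subseteq D_M[x]$. Then $u^{lm}g\in R_M$ by Lemma 2.2. ∎

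**5.3 Lemma.** *Let $Q$ be an ideal of $T[x]$ and $\Gamma$ a class. Then $Q\cap R\subseteq M_\Gamma$ if and only if $Q\subseteq P_\alpha$ for some $\alpha\in\Gamma$.*

*Proof.* Sufficiency is clear. Suppose that $Q$ lies in no $P_\alpha$ with $\alpha\in\Gamma$. The closure $\mathcal I$ of the image of $Q$ in $\mathcal F$ is an ideal of $\mathcal F$.

Let $\alpha\in\Gamma$. The image of $S[x]$ under evaluation at $\alpha$ is a field, so there is $g\in QS[x]$ with $g(\alpha)=1$. The set $W=\{|g-1|<1\}$ is invariant and clopen. By (2), the functions $1_Wg^{q^m}\in\mathcal I$ converge uniformly to $1_W$. Thus $1_W\in\mathcal I$.

Finitely many such $W$ cover $\Gamma$. By (3), their union contains a clopen union of classes $U\supseteq\Gamma$, and $1_U\in\mathcal I$. Choose $h\in Q$ with $|h-1_U|<1$ on $\Sigma$. By Lemma 3.4, a power of $h$ lies in $R_M$. Multiplying it by a suitable element of $D\setminus M$ gives an element of $Q\cap R$ outside $M_\Gamma$. ∎

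**5.4 Theorem.** *Let $D$ be a domain and $A$ a torsion-free $D$-algebra, finitely generated as a $D$-module, with $K\cap A=D$. Let $R=\mathrm{Int}^n_D(A)$, where $n=1$ if $A$ is non-commutative. Let $M$ be a finitely generated maximal ideal of finite index in $D$.*

(1) *The ideals $M_\Gamma$ are pairwise distinct maximal ideals of $R$ lying over $M$, and $R/M_\Gamma\cong k(\Gamma)$. The map $\Gamma\mapsto M_\Gamma$ is a homeomorphism from the space of classes, with the quotient topology, onto a closed subset of $\operatorname{Spec}R$.*

(2) *All but finitely many classes consist of the conjugates of a single eigenvalue.*

(3) *The other primes of $R$ whose intersection with $D$ lies in $M$ are the ideals $Q\cap R$, where $Q$ runs through the primes of $T[x]$ other than the finitely many $P_\alpha$ with $\alpha\in\Sigma_{\rm fin}$. This correspondence is an isomorphism of ordered sets, and $R_{Q\cap R}=T[x]_Q$.*

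(4) *Such a prime $Q\cap R$ is contained in $M_\Gamma$ if and only if the polynomials in $Q$ have a common zero in $\Gamma$.*

*Proof.* By the neighborhood property (3), clopen unions of classes separate the classes and give a basis of the quotient topology. Lemma 5.1(i) therefore shows that $\Gamma\mapsto M_\Gamma$ is injective and open onto its image. It is continuous because $\{|f|=1\}$ is open for every $f\in R$. By Lemma 5.2(i), its image is the closed set defined by $J\cap R$. The residue fields are given by Lemma 5.1(ii). This proves the first assertion, and the second is Theorem 4.5.

By Lemma 5.2(iii), contraction identifies the primes of $T[x]$ not containing $J$ with the primes of $R_M$ not containing $J$. It preserves local rings, and it preserves inclusions in both directions. Together with Lemma 5.2(i) and (ii), this gives the third assertion. The fourth is Lemma 5.3. ∎

**5.5 Corollary.** *The primes of $R$ over $M$ other than the $M_\Gamma$ correspond bijectively to the primes of the rings $F_j[x]$ with $F_j$ finite, excluding the maximal ideals defined by $\Sigma_{\rm fin}$. Thus all primes over $M$ have finite index if $MT=T$, and $\dim R/MR=n$ otherwise.*

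*Proof.* The primes of $T/MT=S/MS$ are the kernels of the maps onto the finite fields $F_j$. Apply Theorem 5.4. For the dimension, note that an eigenvalue at which $M$ vanishes lies in $\Sigma_{\rm fin}$. So every chain of positive length over $M$ comes from a chain in one of these rings $F_j[x]$, and each such ring contributes chains of length $n$. ∎

**5.6 Corollary.** *The height of $M_\Gamma$ is the supremum of the numbers $\operatorname{ht}P_\alpha$ for $\alpha\in\Gamma\cap\Sigma_{\rm fin}$ and $1+\operatorname{ht}P_\alpha$ for $\alpha\in\Gamma\setminus\Sigma_{\rm fin}$. If $M$ has height one, then the $M_\Gamma$ are all the primes over $M$, and*
$$\operatorname{ht}M_\Gamma=n+1-\min_{\alpha\in\Gamma}\operatorname{trdeg}_KK(\alpha).$$

*Proof.* The first statement follows from parts (3) and (4) of the theorem. In height one we have $T=K$ and $\operatorname{ht}P_\alpha=n-\operatorname{trdeg}_KK(\alpha)$. ∎

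**5.7 Corollary.** *For every Noetherian domain $D$, Theorem 5.4 and Fact 1.3 determine all primes of $R$, their residue fields, and all inclusions among them. Moreover, $\dim R=\dim D+n$.*

*Proof.* A prime of $D$ either has infinite index or is a finitely generated maximal ideal of finite index. An inclusion between primes of $R$ can be tested in $R_P$, where $P$ is the contraction of the larger prime. This proves the first statement.

The dimension formula follows by a standard argument. An overring of a Noetherian domain has dimension at most that of the domain [6, §30]. So $\dim R\le\dim D[x]=\dim D+n$. Conversely, the ideals $(x_1,\dots,x_i)K[x]\cap R$, for $0\le i\le n$, form a chain of length $n$, and the quotient of $R$ by the last one is $D$. ∎

**5.8 Example.** Let $k$ be a finite field, $n=1$, and
$$A=D=\{g\in k[u,v]\mid g(0,0)=g(1,0)\}.$$
Let $M$ be the height two ideal of those $g$ that vanish at both points. Then $T$ is the semilocalization of $k[u,v]$ at the two points, and $F_1=F_2=k$. An element of $\hat D$ has one eigenvalue in each copy of $k$, and the two are linked because $\hat D$ is local. So the primes of $\mathrm{Int}(D)$ over $M$ form two affine lines over $k$, glued at each of their rational points.

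**5.9 Remark.** Finite generation of $M$ cannot be replaced by the assumption that $D_M$ is Noetherian. There are almost Dedekind domains with finite residue fields such that $\mathrm{Int}(D)\subseteq D_M[x]$ for some $M$; see [7] and [2, §VI.4]. In that case $T=K$, and yet $MD_M[x]\cap\mathrm{Int}(D)$ is a non-maximal prime over $M$.

## 6. Matrix algebras and local algebras

For a full matrix algebra, the classes can be read off from the degrees of the eigenvalues.

**6.1 Theorem.** *Let $D$ be a Dedekind domain, $M$ a maximal ideal with finite residue field $k$, and $A=M_d(D)$. The primes of $\mathrm{Int}_D(A)$ over $M$ correspond bijectively to the following classes. Here $\psi$ runs through the monic irreducible polynomials in $k[x]$ of degree $r\le d$.*

(1) *For each monic irreducible $\mu\in\hat D[x]$ with reduction $\psi^{\lfloor d/r\rfloor}$, the set of roots of $\mu$.*

(2) *If $2r\le d$, one exceptional class. It consists of the roots of all monic irreducible $\mu\in\hat D[x]$ of degree at most $d-r$ whose reduction is a power of $\psi$.*

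*In both cases the residue field is $k[x]/(\psi)$.*

*Proof.* Here $S$ is the quotient field of $\hat D$, and $\hat A=M_d(\hat D)$. So $\Sigma$ is the set of elements integral over $\hat D$ of degree at most $d$. By Hensel's lemma, the minimal polynomial $\mu_\alpha$ of $\alpha\in\Sigma$ reduces to a power of an irreducible polynomial $\psi_\alpha$.

Since $a\in H_a$, linked eigenvalues have the same $\psi_\alpha$. If $a$ is a companion matrix and $\deg f<d$, the coefficients of $f$ form a column of $f(a)$. So $H_a=\hat D[a]$ in this case, and $a$ links any two of its eigenvalues that have the same $\psi_\alpha$. Consequently, non-conjugate $\alpha$ and $\beta$ are linked if and only if
$$\psi_\alpha=\psi_\beta\quad\text{and}\quad\deg\mu_\alpha+\deg\mu_\beta\le d.$$

Fix $\psi$ of degree $r$, and consider the $\alpha$ with $\psi_\alpha=\psi$. Their degrees are multiples of $r$. If $\deg\mu_\alpha>d-r$, that is, if $\deg\mu_\alpha=r\lfloor d/r\rfloor$, then $\alpha$ is linked only to its conjugates. Every other $\alpha$ is linked to the roots of every monic lift of $\psi$. Such $\alpha$ exist exactly when $2r\le d$, and they then form one exceptional class.

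Finally, every $\alpha$ is an eigenvalue of a companion matrix. So $\bar f(\alpha)\in k[\bar\alpha]$ for all $f\in R$, and the residue field is $k[\bar\alpha]\cong k[x]/(\psi_\alpha)$. ∎

Chains of links are really needed. For $M_3(\mathbb Z)$, the roots of $x^2-p$ and $x^2+p$ are not linked to one another, but they are all linked to $0$.

**6.2 Remark.** Frisch [5, Theorem 7.2] proved that the ring of polynomials with coefficients in $M_d(K)$ mapping $M_d(D)$ into itself is isomorphic to $M_d(\mathrm{Int}_D(M_d(D)))$. So Theorem 6.1 also lists the two-sided primes of that ring over $M$ without repetition. The corresponding quotients are the rings $M_d(k[x]/(\psi))$.

Our last result extends the finiteness theorem of Gilmer, Heinzer and Lantz to algebras.

**6.3 Theorem.** *Suppose that $M$ has height one and that $\hat A$ is local. Then $\mathrm{Int}^n_D(A)$ has finitely many primes over $M$ if and only if $B/\mathrm{rad}\,B$ is not simple.*

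*Proof.* Every $F_j$ is a local field containing $K$, and $B$ is Artinian. The eigenvalues of $a$ are those of its images in the simple factors of $B/\mathrm{rad}\,B$. Any two of them are linked, as $\hat A$ has no non-trivial idempotent.

Suppose that there are at least two simple factors, and let $\alpha\in\mathrm{sp}(a)$ come from one of them. Let $e\in B$ lift the identity of another factor. Add $te$ to the first coordinate of $a$, where $t$ is one of the infinitely many elements of $D$ with $te\in\hat A$. This keeps $\alpha$ as an eigenvalue and translates the eigenvalues from the other factor. For suitable $t$, it links $\alpha$ to a non-conjugate point. So all classes are exceptional, and Theorem 4.5 shows that there are finitely many.

Now suppose that $B/\mathrm{rad}\,B$ is simple. It is an algebra over some $F=F_j$, of dimension $m^2$ over its center $Z$. The image of any $b\in\hat A^n$ generates an $F$-algebra of dimension at most $m[Z:F]$. A central simple algebra of degree $m$ over a local field contains a field of degree $m$ over the center, and finite extensions of local fields are simple. Lifting and scaling a generator of such a field over $F$, we obtain an eigenvalue $\alpha$ with $[F(\alpha):F]=m[Z:F]$.

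By the dimension bound, a point $b$ with eigenvalue $\alpha$ has no eigenvalues other than the conjugates of $\alpha$. The same holds for all the eigenvalues $\alpha+(t,0,\dots,0)$ with $t\in D$. These give infinitely many classes. ∎

For $A=D$, the condition in Theorem 6.3 says that $D_M$ is not unibranched.

**6.4 Example.** Let $G$ be a non-trivial finite $p$-group. Then $\mathbb Z_p[G]$ is local, and $\mathbb Q_p[G]$ is semisimple but not simple. So $\mathrm{Int}_{\mathbb Z}(\mathbb Z[G])$ has only finitely many primes over $p$.

For the Lipschitz quaternions and $p=2$, the ring $B$ is a division algebra, so no class is exceptional. The primes over $2$ correspond bijectively to the minimal polynomials over $\mathbb Q_2$ of the $2$-adic Lipschitz quaternions.
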